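\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{thm}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{The Maximum Number of Basic Functional Dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that the largest possible number of basic functional dependencies in a relation with $n$ attributes is
$$2^n\left(1-\left(\frac{e}{3\sqrt3}+o(1)\right)\frac{\ln^{3/2}n}{\sqrt n}\right).$$
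This determines the second term in a problem studied by B\'ek\'essy, Demetrovics, Hann\'ak, Frankl and Katona in 1980. The earlier upper and lower bounds for this term differ by a factor of $n^{1/2-o(1)}$. We also show that the same formula gives the largest possible vertex boundary of an increasing family of subsets of $[n]$.
\end{abstract}

\section{Introduction}

This paper is about \textit{closure operators}. A map $\cl:2^{[n]}\to 2^{[n]}$ is a closure operator if $A\subseteq \cl(A)=\cl(\cl(A))$ for all $A$, and $\cl(A)\subseteq\cl(B)$ whenever $A\subseteq B$. A set with $\cl(A)=A$ is \textit{closed}. The complements of the closed sets form a union-closed family containing $\emptyset$, and every such family arises in this way.

One source of extremal questions about these objects is the relational database model. In a table whose columns are indexed by $[n]$, the \textit{functional dependency} $A\to B$ holds if any two rows that agree on $A$ also agree on $B$. Armstrong \cite{Armstrong} showed that the possible systems of dependencies are exactly those of the form $\{A\to B\mid B\subseteq\cl(A)\}$, where $\cl$ is a closure operator. The number of such systems was estimated by Alekseev \cite{Alekseev} and by Burosch, Demetrovics, Katona, Kleitman and Sapozhenko \cite{Burosch}. \vspace{5mm}

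Most dependencies are obtained from others by enlarging the left side or shrinking the right side. A dependency $A\to B$ is called \textit{basic} if $A\neq B$, no proper subset of $A$ determines $B$, and $A$ determines no proper superset of $B$. Let $N(n)$ be the maximum number of basic dependencies, over all closure operators on $[n]$.

The problem of estimating $N(n)$ goes back to B\'ek\'essy and Demetrovics \cite{BD}. Clearly $N(n)\le 2^n$, and the operator $\cl(A)=A\cup\{1\}$ gives $N(n)\geq 2^{n-1}$. B\'ek\'essy, Demetrovics, Hann\'ak, Frankl and Katona \cite{BDHFK} proved that $N(n)=(1-o(1))2^n$, so the question is the size of the second term. Their construction, together with an upper bound of Kostochka \cite{Kostochka}, gives
\begin{equation}\label{old}
c_1\frac{\ln^{3/2}n}{\sqrt n}\ \leq\ 1-\frac{N(n)}{2^n}\ \leq\ c_2\frac{\ln\ln n}{\ln n}
\end{equation}
for absolute constants $c_1,c_2>0$. We refer to the survey of Demetrovics and Katona \cite{DK} for these bounds, and we know of no later improvement to either of them. Our main theorem closes the gap, including the constant.

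\begin{thm}\label{main}
As $n\to\infty$,
$$1-\frac{N(n)}{2^n}=\left(\frac{e}{3\sqrt3}+o(1)\right)\frac{\ln^{3/2}n}{\sqrt n}.$$
\end{thm}

The theorem follows from two results, which together give a sharp trade-off. A family $\U\subseteq2^{[n]}$ is \textit{increasing} (or a \textit{filter}) if it is closed under taking supersets. Its \textit{lower shadow} is
$$\partial^-\U=\{B\setminus\{i\}\mid B\in\U,\ i\in B\}.$$
The first result says that an increasing family cannot be too small if it covers nearly the whole cube together with its shadow.

\begin{thm}\label{shadow}
Fix $\alpha>0$. Let $\U\subseteq 2^{[n]}$ be increasing, and assume that at most $n^{-\alpha}2^n$ sets lie outside $\U\cup\partial^-\U$. Then
$$|\U|\geq\left(e\left(\frac{2\alpha}{3}\right)^{3/2}-o(1)\right)\frac{\ln^{3/2}n}{\sqrt n}\,2^n.$$
\end{thm}

Call a set $A$ \textit{dependent} if $i\in\cl(A\setminus\{i\})$ for some $i\in A$, and \textit{independent} otherwise. The second result shows that Theorem \ref{shadow} is tight for every $\alpha$, even if $\U$ is required to be the family of dependent sets of a closure operator.

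\begin{thm}\label{construction}
Fix $\alpha>0$. For all large $n$ there is a closure operator on $[n]$ with at most $n^{-\alpha}2^n$ closed sets, and with at most
$$\left(e\left(\frac{2\alpha}{3}\right)^{3/2}+o(1)\right)\frac{\ln^{3/2}n}{\sqrt n}\,2^n$$
dependent sets.
\end{thm}

We also obtain the asymptotic answer to the corresponding question about the boundary of a filter.

\begin{cor}\label{boundary}
The maximum of $|\partial^-\U\setminus\U|$ over all increasing $\U\subseteq2^{[n]}$ is
$$2^n\left(1-\left(\frac{e}{3\sqrt3}+o(1)\right)\frac{\ln^{3/2}n}{\sqrt n}\right).$$
\end{cor}

The closest earlier work here is that of Kostochka \cite{Kostochka}, who studied this maximum. We claim no novelty for the order of magnitude in Corollary \ref{boundary}. What is new is the constant, and the fact that a closure operator attains it. \vspace{5mm}

Our upper-bound argument resembles the method of Karpas \cite{Karpas}. He uses the \textit{roots} of the sets outside a union-closed family to count the boundary edges that point in one direction. He then plays this count against an analytic estimate for the same one-sided influence. In this way he proved Frankl's conjecture for families of density at least $\frac12$. He also showed that at most $2^{n-1}$ sets have exactly one root.

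In our problem, the roots correspond to the elements of $\cl(A)\setminus A$, and each root of an independent set gives a boundary edge of the family of dependent sets. We make a similar comparison, but now the combinatorial count bounds the influence from below. To obtain the sharp constant we make it along a range of biased measures, and apply it a second time to an auxiliary family. The construction behind Theorem \ref{construction} is based on Talagrand's random monotone function \cite{Talagrand}. A related random construction, for shadows of antichains, is due to F\"uredi, Kahn and Kleitman \cite{FKK}. \vspace{3mm}

The paper is organized as follows. Section 2 collects the analytic tools, and translates basic dependencies into the language of roots and shadows. Theorem \ref{shadow} is proved in section 3, and Theorem \ref{construction} in section 4. In section 5 we deduce Theorem \ref{main} and Corollary \ref{boundary}. Section 6 contains some open problems.

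\section{Preliminaries}

We write $A+z$ for $A\cup\{z\}$ and $A-i$ for $A\setminus\{i\}$.

\subsection{Boolean Analysis}

Let $\mu_p$ be the measure on $2^{[n]}$ in which every element is included independently with probability $p$, and let $\E_p$ be the expectation with respect to it. We write $\mu=\mu_{1/2}$.

Let $\U$ be increasing. We say that $z$ is an \textit{exit} of $A$ if $A\notin\U$ and $A+z\in\U$, and we denote the number of exits of $A$ by $c(A)$. In particular $c(A)=0$ for $A\in\U$. For $B\in\U$, let $d(B)$ be the number of $i\in B$ with $B-i\notin\U$, and put $d(B)=0$ for $B\notin\U$. Thus $c$ and $d$ count the same boundary edges, from their two ends. For each such edge,
\begin{equation}\label{edge}
\mu_p(A)=\frac{1-p}{p}\,\mu_p(A+z).
\end{equation}
The analytic expression for the number of boundary edges is the Margulis--Russo formula (see \cite[Section 8.4]{OD}):

\begin{lemma}\label{russo}
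For every increasing family $\U$ and $0<p<1$,
$$\frac{d}{dp}\mu_p(\U)=\frac{\E_p\, c}{1-p}=\frac{\E_p\, d}{p}.$$
\end{lemma}

We need two further standard results. The first is Harris's inequality.

\begin{thm}[\cite{Harris}]\label{harris}
Let $\P$ be a product measure on $2^{[n]}$, and let $\U_1,\dots,\U_k$ be increasing. Then the probability of lying in none of these families is at least $\prod_{j=1}^k(1-\P(\U_j))$.
\end{thm}

The second concerns random restrictions. Let $A\sim\mu_p$ and $J\sim\mu_\eta$ be independent, and let $R=(J,A\setminus J)$. We write $\P_R$ and $\E_R$ for probability and expectation conditioned on $R$. Under $\P_R$, the set $A$ is distributed according to a product measure.

\begin{thm}\label{sse}
For every $\eta\in(0,1)$ there is some $\gamma>0$ with the following property. For all $n$, all $p\in[\frac13,\frac23]$ and all $\C\subseteq2^{[n]}$,
$$\E\left[\P_R(A\in\C)^2\right]\leq\mu_p(\C)^{1+\gamma}.$$
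\end{thm}

\begin{proof}
Let $g$ be the indicator of $\C$, and expand it in the $p$-biased Fourier basis. The left side equals $\sum_S(1-\eta)^{|S|}\hat g(S)^2=\|T_{\sigma}g\|_2^2$, where $T_\sigma$ is the noise operator and $\sigma=\sqrt{1-\eta}$. The General Hypercontractivity Theorem \cite[Chapter 10]{OD} states that $\|T_\sigma g\|_2\le\|g\|_{r/(r-1)}$ whenever $r>2$ and
$$\sigma\le(r-1)^{-1/2}\min(p,1-p)^{1/2-1/r}.$$
This condition holds for all $p\in[\frac13,\frac23]$ once $r$ is close enough to $2$, in terms of $\eta$. Take $\gamma=1-2/r$.
\end{proof}

\subsection{Closure Operators and Roots}

Let $\mathcal{G}$ be the union-closed family of complements of closed sets. In the terminology of \cite{Karpas}, a set $X$ is \textit{rooted} in $z\in X$ if no member of $\mathcal G$ contains $z$ and is contained in $X$. For $X=[n]\setminus A$, this says that every closed superset of $A$ contains $z$. So the roots of $[n]\setminus A$ are exactly the elements of $\cl(A)\setminus A$. The next lemma turns roots into boundary edges.

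\begin{lemma}\label{roots}
Let $\cl$ be a closure operator, and let $\U$ be its family of dependent sets.
\begin{enumerate}
\item The basic dependencies are exactly those of the form $A\to\cl(A)$, where $A$ is independent and not closed.
\item The family $\U$ is increasing.
\item If $A$ is independent, then every $z\in\cl(A)\setminus A$ is an exit of $A$.
\end{enumerate}
In particular, there are at most $|\partial^-\U\setminus\U|$ basic dependencies.
\end{lemma}

\begin{proof}
The right side of a basic dependency $A\to B$ must be $\cl(A)$, and then $A\ne B$ says that $A$ is not closed. If $i\in A$ and $i\in\cl(A-i)$, then $\cl(A-i)=\cl(A)$, so the left side can be shrunk. Conversely, if $A'\subsetneq A$ determines $\cl(A)$, then any $i\in A\setminus A'$ lies in $\cl(A')\subseteq\cl(A-i)$. This proves the first item.

The second item holds because $\cl(A-i)\subseteq\cl(A'-i)$ for $A\subseteq A'$. For the third, the element $z$ itself shows that $A+z$ is dependent.
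\end{proof}

\section{Lower shadow of increasing families}

Let $\U$ be increasing, and let $\W$ be the family of sets outside $\U\cup\partial^-\U$. These are the sets which are not in $\U$ and have no exit. Put
$$\tau=\sqrt{\tfrac23\alpha\ln n},\qquad u(p)=\mu_p(\U).$$
In this notation, Theorem \ref{shadow} takes the following form.

\begin{thm*}\textbf{\ref{shadow}*}
If $\mu(\W)\le e^{-3\tau^2/2}$, then $u(\frac12)\geq(e-o(1))\tau^3/\sqrt n$.
\end{thm*}

Throughout the section we assume the hypothesis, so $\U\neq\emptyset$. We may also assume that
\begin{equation}\label{small}
u(\tfrac12)\le e\tau^3/\sqrt n.
\end{equation}
Fix $\eta\in(0,\frac1{100})$, and put
$$\Delta=\frac{\tau}{2\sqrt n},\qquad M=\lceil\tau^3\rceil.$$
All asymptotic notation refers to $n\to\infty$ with $\alpha$ and $\eta$ fixed, and is uniform in $\U$. For $V\subseteq[n]$, define the increasing family
$$\U_V=\U\cup\{A\mid A\text{ has an exit in }V\}.$$

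The proof has two steps. We first show that for some bias close to $\frac12-\Delta$, the average number of exits is at least about $\tau^2$. We then show that this number has to grow as the bias increases to $\frac12$.

\begin{lemma}\label{many}
For large $n$, there is some $p_1\in[\frac12-\Delta,\frac12-(1-\eta)\Delta]$ such that
$$\E_{p_1}\min(c,M)\geq(1-7\sqrt\eta)\tau^2.$$
\end{lemma}

\begin{proof}
By (\ref{small}) and the mean value theorem, the given interval contains a point $p=p_1$ with $u'(p)\le u(\frac12)/(\eta\Delta)=O(\tau^2)$. Sample $A\sim\mu_p$, $J\sim\mu_\eta$ and $R=(J,A\setminus J)$ as in section 2.1. Let $\theta=1/\tau$, and let $\C_z$ be the family of sets having $z$ as an exit. We claim that, with probability $1-o(1)$, the restriction $R$ has the following three properties:
\begin{enumerate}
\item[(a)] $\P_R(\U)\le\theta^2$.
\item[(b)] $\P_R(\C_z)\le\theta^2$ for all $z\in[n]$.
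\item[(c)] $\P_R(\W)\le\exp(-(1-5\sqrt\eta)\tau^2)$.
\end{enumerate}

Property (a) follows from (\ref{small}) and Markov's inequality.

For (b), equation (\ref{edge}) gives $\mu_p(\C_z)\le2u(\frac12)$, and Lemma \ref{russo} gives $\sum_z\mu_p(\C_z)=(1-p)u'(p)=O(\tau^2)$. By Theorem \ref{sse}, the probability that (b) fails is at most
$$\theta^{-4}\sum_z\mu_p(\C_z)^{1+\gamma}\le\tau^4\cdot\left(2u(\tfrac12)\right)^\gamma\cdot O(\tau^2)=o(1).$$

For (c), write $p=\frac12-s$, so that $0<s\le\Delta$. Let $\W'$ consist of the members of $\W$ of size at least $pn-2\tau\sqrt{\eta n}$. If $A\in\W'$ has size $\frac n2-y$, then $y\le sn+2\tau\sqrt{\eta n}$, and so
\begin{align*}
\ln\frac{\mu_p(A)}{\mu(A)}&=\frac n2\ln(1-4s^2)+y\ln\frac{1+2s}{1-2s}\\
&\le 2ns^2+8s\tau\sqrt{\eta n}+o(1)\ \le\ \left(\tfrac12+4\sqrt\eta\right)\tau^2+o(1).
\end{align*}
Hence $\mu_p(\W')\le\exp(-(1-4\sqrt\eta)\tau^2+o(1))$. By Markov's inequality, with probability $1-o(1)$ the value $\P_R(\W')$ is at most half of the bound in (c).

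It remains to deal with the smaller sets. By Chebyshev's inequality, with probability $1-o(1)$ we have both $|J|\le2\eta n$ and $\E_R|A|\ge pn-\frac12\tau\sqrt{\eta n}$. For such $R$, Hoeffding's inequality gives
$$\P_R\left(|A|<pn-2\tau\sqrt{\eta n}\right)\le\exp\left(-\frac{2\cdot\frac94\tau^2\eta n}{2\eta n}\right)=e^{-9\tau^2/4}.$$
This proves the claim. \vspace{3mm}

Now fix an $R$ satisfying (a), (b) and (c). We have $\P_R(\U_\emptyset)\le\theta^2<\theta$, and adding one element to $V$ increases $\P_R(\U_V)$ by at most $\theta^2$. We can therefore partition $[n]$ greedily into sets $V_1,\dots,V_{k+1}$, the last of which may be empty, so that
$$\theta\le\P_R(\U_{V_j})\le\theta+\theta^2\quad(1\le j\le k),\qquad\P_R(\U_{V_{k+1}})<\theta.$$
A set is in $\W$ iff it lies in none of the families $\U_{V_j}$. By Theorem \ref{harris},
$$\P_R(\W)\ge(1-\theta-\theta^2)^{k+1}.$$
Comparing this with (c), we get $k\ge k_0:=\lfloor(1-6\sqrt\eta)\tau^3\rfloor$ for large $n$.

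The sets $V_j$ are disjoint and $k_0\le M$. Hence $\min(c(A),M)$ is at least the number of $j\le k_0$ with $A\in\U_{V_j}\setminus\U$. It follows that
$$\E_R\min(c,M)\ge k_0(\theta-\theta^2)=(1-6\sqrt\eta-o(1))\tau^2.$$
Averaging over $R$ completes the proof.
\end{proof}

\begin{rem}
The restriction is needed for the sharp constant. The value $\mu_p(\W)$ may be dominated by sets far below size $pn$, and conditioning on $R$ makes these sets negligible.
\end{rem}

For the second step, we introduce a truncated count of the exits which is monotone in $p$. Put $\rho_1=n^{-1/4}$, $\rho_2=n^{-1/8}$ and $\Lambda=\ln(\rho_2/\rho_1)=\frac18\ln n$. For a function of $\rho$, write
$$\langle g\rangle=\frac1\Lambda\int_{\rho_1}^{\rho_2}g(\rho)\frac{d\rho}{\rho}.$$
Define
$$\Phi(p)=\left\langle\rho^{-1}\,\E_{V\sim\mu_\rho}\,\mu_p(\U_V)\right\rangle,\qquad F(p)=\E_p\left\langle c(1-\rho)^{c-1}\right\rangle.$$
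Both are polynomials in $p$.

\begin{lemma}\label{growth}
For $0<p<1$, the following hold:
\begin{enumerate}
\item $(1-o(1))\,\E_p\min(c,M)\le\Phi(p)\le(1-p)u'(p)+n^{1/4}u(p)$.
\item $0\le\Phi(p)-F(p)\le u'(p)/\Lambda+n^{1/4}u(p)$.
\item $\displaystyle\Phi'(p)\ge\frac{F(p)^2}{(1-p)u(p)}-\frac{F(p)}{p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_\rho(c)=(1-(1-\rho)^c)/\rho=\sum_{i=0}^{c-1}(1-\rho)^i$. A set $A\notin\U$ lies in $\U_V$ with probability $\rho h_\rho(c(A))$. Therefore
$$\Phi(p)=\langle\rho^{-1}\rangle u(p)+\E_p\langle h_\rho(c)\rangle,\qquad\langle\rho^{-1}\rangle\le n^{1/4}.$$
Since $(1-\rho_2M)\min(c,M)\le h_\rho(c)\le c$, the first item follows from Lemma \ref{russo}.

For the second item, note that
$$0\le h_\rho(c)-c(1-\rho)^{c-1}=-\rho\,\frac{\partial}{\partial\rho}h_\rho(c).$$
The average of this expression is $(h_{\rho_1}(c)-h_{\rho_2}(c))/\Lambda\le c/\Lambda$. Now use $\E_p\,c\le u'(p)$.

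For the third item, we count the boundary edges of $\U_V$. Suppose that $z$ is the only exit of $A$ in $V$, and that $i\in A$ satisfies $A+z-i\notin\U$. For every other $z'\in V$ we have $A+z'\notin\U$, and hence $A-i+z'\notin\U$. So $A\in\U_V$ while $A-i\notin\U_V$. There are $d(A+z)-1$ such elements $i$, where $d$ refers to $\U$.

A given exit of $A$ is its only exit in $V$ with probability $\rho(1-\rho)^{c(A)-1}$. For $c(A)\geq1$, put $w(A)=\langle(1-\rho)^{c(A)-1}\rangle\in[0,1]$. Applying Lemma \ref{russo} to $\U_V$ and averaging, we obtain
\begin{equation}\label{second}
p\,\Phi'(p)\ \ge\ \E_p\sum_{z\text{ exit of }A}w(A)\,d(A+z)\ -\ F(p).
\end{equation}

We count the edges in this sum from their upper ends. For $B\in\U$, let $g(B)$ be the sum of $w(B-z)$ over all $z\in B$ with $B-z\notin\U$. Let $g=0$ outside $\U$. Then $0\le g\le d$, and (\ref{edge}) gives $F(p)=\frac{1-p}{p}\E_p\,g$. By (\ref{edge}) again and the Cauchy--Schwarz inequality, the expectation in (\ref{second}) equals
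$$\frac{1-p}{p}\,\E_p[gd]\ \ge\ \frac{1-p}{p}\,\E_p[g^2]\ \ge\ \frac{1-p}{p}\cdot\frac{(\E_p\,g)^2}{u(p)}=\frac{p}{1-p}\cdot\frac{F(p)^2}{u(p)}.$$
Dividing by $p$ proves the third item.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shadow}*]
Take $p_1$ from Lemma \ref{many}, and put $\ell=\frac12-p_1$ and $q=1-p_1$. Thus $(1-\eta)\Delta\le\ell\le\Delta$ and $\frac12\le q=\frac12+o(1)$. We work on the interval $[p_1,\frac12]$. On this interval $n^{1/4}u(p)=o(1)$, by (\ref{small}). Define
$$v(p)=u(\tfrac12)+\tau\ell-\frac1q\int_p^{1/2}\Phi(x)\,dx.$$
By the first item of Lemma \ref{growth}, $\Phi/q\le u'+1$ for large $n$. Hence
\begin{equation}\label{v}
v(p)\ge u(p)+(\tau-1)\ell.
\end{equation}

We show that $\ln v$ is almost convex. Let $r=v'/v=\Phi/(qv)$, which is positive. The third item of Lemma \ref{growth}, together with (\ref{v}) and $F\le\Phi$, gives $\Phi'\ge F^2/(qv)-3\Phi$. Therefore
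$$(\ln r)'=\frac{\Phi'}{\Phi}-\frac{\Phi}{qv}\ \ge\ -\frac{\Phi^2-F^2}{qv\,\Phi}-3\ \ge\ -\frac{4(\Phi-F)}{(\tau-1)\ell}-3.$$
By the second item of Lemma \ref{growth} and (\ref{small}),
$$\int_{p_1}^{1/2}(\Phi-F)\,dp\le\frac{u(\frac12)}{\Lambda}+o(\ell)=O\left(\frac{\tau^2\ell}{\ln n}\right)+o(\ell)=O(\ell).$$
So $\ln r(p)\ge\ln r(p_1)-O(1/\tau)-3\ell$. That is, $r(p)\ge(1-o(1))\,r(p_1)$ throughout the interval. Using the inequality $e^y\ge ey$, we get
$$v(\tfrac12)=v(p_1)\exp\left(\int_{p_1}^{1/2}r\right)\ge e\,v(p_1)\int_{p_1}^{1/2}r\ \ge\ (e-o(1))\frac{\ell\,\Phi(p_1)}{q}.$$

Finally, Lemmas \ref{many} and \ref{growth} give $\Phi(p_1)\ge(1-7\sqrt\eta-o(1))\tau^2$. Since $u(\frac12)=v(\frac12)-\tau\ell$, we conclude that
$$u(\tfrac12)\ge\big(e(1-\eta)(1-7\sqrt\eta)-o(1)\big)\frac{\tau^3}{\sqrt n}.$$
As $\eta$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\section{Closure operators with few closed sets}

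Given a family $\T\subseteq 2^{[n]}$, declare a set $A$ to be closed if there is no $T\in\T$ with $|T\setminus A|=1$. The set $[n]$ is closed. If $|T\setminus(A\cap B)|=1$, then one of $T\setminus A$ and $T\setminus B$ has size $1$, so an intersection of closed sets is closed. We thus obtain a closure operator $\cl_\T$. The complements of its closed sets are known in coding theory as \textit{stopping sets} \cite{Di}.

One computes $\cl_\T(A)$ by repeatedly adding an element which is the only missing element of some $T\in\T$. The danger is that this process snowballs, and makes most sets dependent. We show that for a suitable random $\T$ it does not. With $\tau=\sqrt{\frac23\alpha\ln n}$ as before, it suffices to prove the following.

\begin{thm*}\textbf{\ref{construction}*}
Fix $\eta>0$. For all large $n$ there is a family $\T$ such that the closed sets of $\cl_\T$ have uniform measure at most $e^{-3\tau^2/2}$, and its dependent sets have uniform measure at most $(1+2\eta)e\tau^3/\sqrt n$.
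\end{thm*}

\begin{proof}
Let $m=\lceil\sqrt n/\tau\rceil$. Put every $m$-subset of $[n]$ in $\T$ independently with probability $\pi$. For a set $A$ of size $a$, the expected number of $T\in\T$ with $|T\setminus A|=1$ is
$$\lambda_a=\pi(n-a)\binom{a}{m-1}.$$
We choose $\pi$ so that $\lambda_{a_0}=(1+\eta)e\tau^2$, where $a_0=\lfloor n/2\rfloor$. Clearly $\pi<1$ for large $n$.

Write $t=(2a-n)/\sqrt n$. For a uniformly random set $A$ and every real $s$,
\begin{equation}\label{mgf}
\E\, e^{st}=\cosh(s/\sqrt n)^n\le e^{s^2/2}.
\end{equation}
Call $A$ \textit{typical} if $|t|\le C\tau$, where $C=\sqrt{3(\alpha+1)/\alpha}$. By (\ref{mgf}), the sets which are not typical have measure at most $2n^{-\alpha-1}$. For typical $A$ and $0\le i<m$ we have $\frac{a-i}{a_0-i}=1+\frac{t}{\sqrt n}+O(\frac1n)$. Multiplying these estimates gives, uniformly over typical $A$,
\begin{equation}\label{lambda}
\lambda_a=(1+\eta+o(1))\,\tau^2e^{1+t/\tau}.
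\end{equation}
In particular, $\lambda_a=O(\tau^2)$. \vspace{3mm}

We begin with the closed sets. A typical set $A$ is closed with probability at most $e^{-\lambda_a}$. By (\ref{lambda}) and the inequality $e^{1+y}\ge2+y$, for large $n$ we have
$$\lambda_a\ge2\tau^2+\tau t+\tfrac\eta2e^{1-C}\tau^2.$$
Using (\ref{mgf}) with $s=-\tau$, the expected measure of the closed sets is at most
\begin{equation}\label{closed}
2n^{-\alpha-1}+o(1)\cdot e^{-2\tau^2}\,\E\, e^{-\tau t}=o\left(e^{-3\tau^2/2}\right).
\end{equation}

We turn to the dependent sets. Fix a typical $A$, and compute its closure in stages, starting from $A_0=A$. At stage $k$, we \textit{expose} every $m$-set $T$ with $|T\setminus A_k|=1$ that has not been exposed before. That is, we reveal whether $T\in\T$. We call the element of $T\setminus A_k$ the \textit{head} of $T$. If $A_k$ is closed, we stop. Otherwise, we let $A_{k+1}=A_k+z$, where $z$ is the least element such that $T\setminus A_k=\{z\}$ for some $T\in\T$. These decisions depend only on sets that have been exposed. The process ends with $A_K=\cl_\T(A)$, where $K=|\cl_\T(A)\setminus A|$.

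Let $T$ be an $m$-set contained in $\cl_\T(A)$ but not in $A$. The value $|T\setminus A_k|$ decreases to $0$ in steps of size at most $1$. So $T$ is exposed at some stage, and its head is one of the $K$ elements of $\cl_\T(A)\setminus A$.

Now assume that $A$ is dependent, so that $\cl_\T(A-i)=\cl_\T(A)$ for some $i\in A$. Started from $A-i$, the same process adds $K+1$ elements. Each step completes a different member of $\T$. Hence $\cl_\T(A)$ contains at least $K+1$ members of $\T$. By the pigeonhole principle, in the process started from $A$, either some member of $\T$ lies inside $A$, or two exposed members of $\T$ have the same head. With $M=\lceil\tau^3\rceil$, one of the following events must therefore occur:
\begin{enumerate}
\item[(i)] Some member of $\T$ is contained in $A$.
\item[(ii)] Two members of $\T$ exposed by stage $M$ have the same head.
\item[(iii)] At least $M$ members of $\T$ are exposed by stage $M$.
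\end{enumerate}
Here (iii) covers the case $K>M$.

The probability of (i) is at most
$$\pi\binom am=\lambda_a\frac{a-m+1}{m(n-a)}=(1+o(1))\frac{\lambda_a\tau}{\sqrt n}.$$
For the other two events, fix $y\notin A$. Every set with head $y$ that is exposed by stage $M$ consists of $y$ and $m-1$ elements of $A_{\min(K,M)}$. Since $Mm=o(n)$, the number of these sets is at most
$$Q:=\binom{a+M}{m-1}\le2\binom{a}{m-1}.$$
Each exposure is a fresh trial with success probability $\pi$. So the number of successes with head $y$ is stochastically dominated by $\mathrm{Bin}(Q,\pi)$, and the total number of successes by $\mathrm{Bin}((n-a)Q,\pi)$. It follows that (ii) has probability at most
$$(n-a)(\pi Q)^2\le\frac{4\lambda_a^2}{n-a}=O(\tau^4/n),$$
and that (iii) has probability at most $(2e\lambda_a/M)^M\le e^{-M}\le1/n$ for large $n$.

We now average over $A$, using (\ref{lambda}), and (\ref{mgf}) with $s=1/\tau$. The expected measure of the dependent sets is at most
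\begin{equation}\label{dependent}
(1+\eta+o(1))\frac{e\tau^3}{\sqrt n}\,\E\, e^{t/\tau}+O\left(\frac{\tau^4}{n}\right)\le(1+\eta+o(1))\frac{e\tau^3}{\sqrt n}.
\end{equation}
By (\ref{closed}), (\ref{dependent}) and Markov's inequality, the probability that $\T$ violates one of the two requirements is at most $\frac{1+\eta}{1+2\eta}+o(1)$. This is less than $1$ for large $n$.
\end{proof}

\section{The number of basic dependencies}

We prove Theorem \ref{main} and Corollary \ref{boundary} together. Write
$$\varepsilon_n=\frac{\ln^{3/2}n}{\sqrt n},\qquad\kappa=\frac{e}{3\sqrt3}=0.523\ldots,$$
and let $B(n)$ be the maximum of $|\partial^-\U\setminus\U|$ over all increasing $\U\subseteq2^{[n]}$. Lemma \ref{roots} shows that $N(n)\le B(n)$. So both statements follow from the next one.

\begin{thm*}\textbf{\ref{main}*}
We have
$$N(n)\ge(1-(\kappa+o(1))\varepsilon_n)2^n\quad\text{and}\quad B(n)\le(1-(\kappa-o(1))\varepsilon_n)2^n.$$
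\end{thm*}

\begin{proof}
Take the closure operator given by Theorem \ref{construction} with $\alpha=\frac12$. By Lemma \ref{roots}, every set which is neither closed nor dependent is the left side of a basic dependency. The closed sets have measure at most $n^{-1/2}=o(\varepsilon_n)$, and the dependent sets have measure at most $(\kappa+o(1))\varepsilon_n$. This gives the first inequality.

For the second, let $\U$ be increasing, and define $\W$ as in section 3. Then
$$1-\mu(\partial^-\U\setminus\U)=\mu(\U)+\mu(\W).$$
If $\mu(\W)>\varepsilon_n$ we are done, since $\kappa<1$. Otherwise, fix any $\alpha<\frac12$. For large $n$ we have $\mu(\W)\le n^{-\alpha}$, and Theorem \ref{shadow} gives
$$\mu(\U)\ge\left(e(2\alpha/3)^{3/2}-o(1)\right)\varepsilon_n.$$
Letting $\alpha$ tend to $\frac12$ completes the proof.
\end{proof}

\section{Conclusion}

There are two ways for a set to fail to be the left side of a basic dependency: it may be dependent, or it may be independent and closed. The proof shows that only the first contributes to the second term. Indeed, for any closure operator with $(1-(\kappa+o(1))\varepsilon_n)2^n$ basic dependencies, the dependent sets have measure $(\kappa+o(1))\varepsilon_n$, and the closed independent sets have measure $o(\varepsilon_n)$. Our operator is random, and it would be interesting to find an explicit one that does as well.

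Corollary \ref{boundary} should be compared with the theorem of Karpas \cite{Karpas} that a union-closed family has at most $2^{n-1}$ non-members in its \textit{upper} shadow. Increasing families are union-closed, so the \textit{lower} shadow of a union-closed family can be almost twice as large as that. Our upper bound uses monotonicity in an essential way, and we have not been able to extend it to all union-closed families. We expect that they do no better.

\begin{conj}
Let $\mathcal G\subseteq2^{[n]}$ be a union-closed family. Then
$$|\partial^-\mathcal G\setminus\mathcal G|\le2^n\left(1-\left(\frac{e}{3\sqrt3}-o(1)\right)\frac{\ln^{3/2}n}{\sqrt n}\right).$$
\end{conj}

By Corollary \ref{boundary}, the constant in this conjecture cannot be increased.

\end{document}
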